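\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Standard filtrations need not admit a generating parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual way to prove that the natural filtration of a process $X$ is standard is to write each $X_n$ as a function of the past of $X$ and of a fresh random variable $U_n$, and to check that the $U_n$ determine $X$. It has remained open whether every standard filtration admits such a generating parametrization. We first show that the answer is negative, even for a stationary process with two states whose transition probabilities are bounded below and on which the past beyond distance $n$ has influence $O(1/n)$. This rate is optimal up to the constant. We then give the correct converse. A finite-valued process has a standard filtration if and only if such a representation exists when $X_n$ may also depend on finitely many of the earlier variables $U_k$, and no bound on their number is valid for all processes.
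\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $X=(X_n)_{n\in\Z}$ be a process with values in a finite set $A$. As in \cite{C}, we write $X_{i:j}=(X_i,\dots,X_j)$, $X^\lhd_n=(X_k)_{k\le n}$ and $\F^X_n=\sigma(X_n^\lhd)$, and we call $\F^X=(\F^X_n)_{n\in\Z}$ the natural filtration of $X$. We complete all $\sigma$-fields. Auxiliary random variables take values in standard Borel spaces, and may be defined on an enlargement of the probability space.

A process $U$ \emph{governs} $X$ if, for every $n$, the variable $U_n$ is independent of $\F^{X,U}_{n-1}$ and
\[
X_n=f_n(X^\lhd_{n-1},U_n)\quad\text{almost surely,}
\]
for some measurable function $f_n$. It \emph{generates} $X$ if $\F^X_n\subset\F^U_n$ for every $n$. A process with both properties is a \emph{generating parametrization} of $X$. Governing processes always exist. The difficulty, which goes back to Wiener and Rosenblatt \cite{R}, is to find one which generates.

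The filtration $\F^X$ is \emph{immersed} in $\F^U$ if $U$ generates $X$ and if each $X_n$ is independent of $\F^U_{n-1}$ conditionally on $\F^X_{n-1}$. It is \emph{standard} if it is immersed in the filtration of an i.i.d.\ process or, equivalently, of an independent process. This is the central notion of Vershik's theory of filtrations \cite{V}; see \cite{ES,L} for probabilistic accounts.

A generating parametrization yields an immersion, hence standardness. This is how standardness is proved for stationary processes in \cite{BMMS,C,CL}, and generating parametrizations are also what coupling from the past produces \cite{PW,CFF}. Early papers on non-standard filtrations used the two properties interchangeably; see \cite{Sm}, and \cite{Sch} with its addendum. They are indeed equivalent when the conditional laws of $X_n$ given the past are all diffuse, or all uniform on a fixed finite set, by Vershik's theorems, and for monotonic real Markov processes, by a theorem of Janvresse, Laurent and de la Rue \cite{JLR}. In general, the following question is left open by Ceillier \cite{C}, by Ceillier and Leuridan \cite{CL}, and in \cite[Section 1.2]{JLR}.
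\begin{quote}
\emph{Does every standard filtration admit a generating parametrization?}
\end{quote}
We answer it in the negative, within the most regular class of stationary processes for which it could fail, and we determine what is true instead.

\subsection{Statement of the results}

When $X$ is stationary, a \emph{kernel} of $X$ is a version $p(\cdot|x)$ of the conditional law of $X_0$ given $X^\lhd_{-1}=x$. The influence of the past at distance $n$ is measured by
\[
\delta_n=\sup\|p(\cdot|x)-p(\cdot|x')\|,\qquad
\gamma_n=1-\inf\frac{p(a|x)}{p(a|x')},
\]
where $\|\cdot\|$ is the total variation distance, $x$ and $x'$ range over the pasts having the same last $n$ letters, and $a$ ranges over the letters such that $p(a|x')>0$. One has $\delta_n\le\gamma_n$.

Assume that $A=\{0,1\}$. Bressaud, Maass, Mart\'inez and San Mart\'in \cite{BMMS} construct a generating parametrization when $\sum_k\prod_{n\le k}(1-\gamma_n)=\infty$, and Ceillier \cite{C} does so under the weaker condition
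\[
\sum_{k\ge0}\ \prod_{n=0}^k(1-\delta_n)=\infty. \tag{$\mathcal H(\delta)$}
\]
In particular, a kernel bounded away from $0$ with $\delta_n\le1/n$ for large $n$ always gives a generating parametrization. Larger alphabets, and averaged influences, are treated in \cite{C,CL}.

To state our results, we allow the update of $X$ to read some of the earlier random variables.

\begin{definition}\label{d:memory}
Let $m=(m_n)_{n\in\Z}$ be a sequence of nonnegative integers. The process $U$ \emph{governs $X$ with memory $m$} if, for every $n$,
\begin{enumerate}
\item[(i)] $U_n$ is independent of $\F^{X,U}_{n-1}$;
\item[(ii)] $X_n$ is measurable with respect to $\F^X_{n-1}\vee\sigma(U_{n-m_n:n})$;
\item[(iii)] $X_n$ is independent of $\F^U_{n-1}$ conditionally on $\F^X_{n-1}$.
\end{enumerate}
\end{definition}

Memory $0$ gives back the governing processes, since (iii) then follows from (i) and (ii). If $U$ generates $X$ and governs it with some memory, then $\F^X$ is immersed in $\F^U$, hence standard. Here is our main result.

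\begin{theorem}\label{t:main}
There exist a stationary process $X$ with values in $\{0,1\}$, whose kernel is bounded away from $0$ and satisfies $\gamma_n=O(1/n)$, and constants $L$ and $K$, with the following properties.
\begin{enumerate}
\item[(1)] The filtration $\F^X$ is standard. More precisely, there is an i.i.d.\ process $V$, with $(X,V)$ stationary, which generates $X$ and governs it with constant memory $L$.
\item[(2)] The process $X$ has no generating parametrization. More precisely, for every governing process $U$, all $n\in\Z$ and $N\ge1$, and every $\F^U_\infty$-measurable random word $G$,
\[
\P[X_{n-N+1:n}=G]\le K/\sqrt N .
\]
\end{enumerate}
\end{theorem}

In (2), the update functions may depend on time and on the whole past of $X$, and the $U_n$ need not have the same law. Thus no choice of update functions makes coupling from the past work for $X$. By the results just recalled, $O(1/n)$ cannot be replaced by $o(1/n)$; we make no attempt to optimize the constant. Since the influences are square summable, $X$ is the only stationary process with its kernel \cite{JO}, so no phase transition is involved.

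Our second result gives the converse that does hold, and shows that it cannot be made quantitative. It concerns processes which are not necessarily stationary.

\begin{theorem}\label{t:memory}
(1) Let $X$ be a process with values in a finite set. Then $\F^X$ is standard if and only if, for some sequence $m$, some process generates $X$ and governs it with memory $m$.

(2) For every sequence $m$, there is a process $X$ with values in $\{0,1\}$ such that $\F^X$ is standard and such that $X$ is generated by no process governing it with a memory $m'$ satisfying $m'_n\le m_n$ for all sufficiently negative $n$.
\end{theorem}

Taking $m_n=|n|$ gives a standard filtration for which no bounded memory is enough.

The obstruction is the following. Standardness is about couplings of two copies of $X$ in which each step may depend on both pasts \cite{ES}. When the two copies are driven by one governing process, each of them knows only its own past. If they make a random choice at different times, neither learns the choice of the other, and their later steps cannot be matched optimally.

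For a single step, the loss caused by such ignorance is well known. It appears in the global couplings of \cite[Section 2.2]{C} and \cite{AS}, and in the two-player sampling problem of \cite{BGHKRS}; lemma~\ref{l:five} below is a small instance of it. That loss is at most a factor $2$, and for one binary step there is none. What is new here is that timing forces the loss on update functions which see the whole past, that it can be made arbitrarily large, and that it can be sustained in a stationary process. The multiscale shape of our kernel is in the spirit of \cite{BK,DFST}, and the renewal argument of section~\ref{s:gen} follows \cite{B,BMMS}.

The paper is organized as follows. Section~\ref{s:finite} separates the two kinds of couplings for words of finite length. Theorem~\ref{t:main} is proved in section~\ref{s:stat} and theorem~\ref{t:memory} in section~\ref{s:memory}. Three routine facts are postponed to section~\ref{s:aux}.

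\section{Couplings of finite words}\label{s:finite}

\subsection{Adapted couplings and governed couplings}

If $Q$ is a probability on $\{0,1\}^\ell$ and $w$ is a word of length less than $\ell$, we denote by $Q(\cdot|w)$ the conditional law of the letter following the prefix $w$. It is fixed arbitrarily when $w$ has probability $0$.

\begin{definition}
Let $Q$ and $Q'$ be probabilities on $\{0,1\}^\ell$.

An \emph{adapted coupling} is given by a coupling $\Gamma(\cdot,\cdot|w,w')$ of $Q(\cdot|w)$ and $Q'(\cdot|w')$ for each pair of words $w,w'$ of the same length less than $\ell$. It defines a pair of random words $(W,W')$, whose letters are drawn successively according to $\Gamma$.

A \emph{governed coupling} is a pair $(W,W')$ of random words with laws $Q$ and $Q'$ such that
\[
W_i=\varphi_i(W_{1:i-1},U_i),\qquad W'_i=\varphi'_i(W'_{1:i-1},U_i),
\]
for some measurable functions $\varphi_i,\varphi_i'$ and independent random variables $U_1,\dots,U_\ell$.
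\end{definition}

In a governed coupling, conditionally on $U_{1:i}$, the remaining letters almost surely form a governed coupling of the conditional laws given the prefixes $W_{1:i}$ and $W'_{1:i}$. This is because the prefixes are functions of $U_{1:i}$, which is independent of $U_{i+1:\ell}$.

\subsection{One round}

Write $\Z_3=\Z/3\Z$. All our negative results come from the next inequality.

\begin{lemma}\label{l:five}
Let $\xi$, $\xi'$ and $\Theta$ be independent, with $\xi$ and $\xi'$ uniform on $\Z_3$. If $c=\psi(\xi,\Theta)$ and $c'=\psi'(\xi',\Theta)$ take values in $\{0,1\}$, then
\[
\P[\xi+c=\xi'+c' \text{ in }\Z_3]\le 5/9 .
\]
\end{lemma}

\begin{proof}
Condition on $\Theta$. The two sums become independent. Each element of $\Z_3$ can be reached from at most two values of $\xi$, so the law of $\xi+c$ has masses $(\frac13,\frac13,\frac13)$ or $(\frac23,\frac13,0)$, in some order. The sum of their squares is at most $5/9$. The same holds for $\xi'+c'$, and the Cauchy--Schwarz inequality concludes.
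\end{proof}

Fix a finite set of $M$ \emph{keys}. A \emph{round with key $\kappa$} is a random binary word of length $3M+1$. It consists of $M$ \emph{slots} of three letters, one for each key, followed by a final letter. All slots are $000$ except the slot of $\kappa$, which is $100$, $010$ or $001$ according to the value of a uniform variable $\xi\in\Z_3$. The final letter $c$ is a fair coin independent of $\xi$. The \emph{result} of the round is $\xi+c\in\Z_3$. It is uniformly distributed, and it can be read from the word.

\begin{lemma}\label{l:round}
Consider two rounds with distinct keys. Under some adapted coupling, their results agree with probability $2/3$. Under every governed coupling, they agree with probability at most $5/9$.
\end{lemma}

\begin{proof}
Draw the slots of the two words independently. Then take $c'=c$ if $\xi'=\xi$, and $c'=1-c$ otherwise. This coupling is adapted. The results agree surely in the first case and with probability $1/2$ in the second, hence with probability $\frac13+\frac23\cdot\frac12=\frac23$.

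In a governed coupling, the letters of $W$ preceding the slot of $\kappa$ are almost surely $0$. So $\xi$ is a function of the three variables $U_i$ of that slot. Likewise, $\xi'$ is a function of the three variables of another slot. The word $W_{1:3M}$ is determined by $\xi$, so $c$ is a function of $(\xi,U_{3M+1})$, and $c'$ is a function of $(\xi',U_{3M+1})$. Lemma~\ref{l:five} applies with $\Theta=U_{3M+1}$.
\end{proof}

\subsection{Amplification of the gap}

\begin{proposition}\label{p:gap}
For every $\eps\in(0,1/2)$, there exist an integer $\ell$, two probabilities $Q_0$ and $Q_1$ on $\{0,1\}^\ell$ with full support, and a map $\pi$ defined on $\{0,1\}^\ell$, such that:
\begin{enumerate}
\item[(1)] for some adapted coupling $\Gamma$ of $Q_0$ and $Q_1$, all of whose values are positive,
\[
\P[\pi(W)=\pi(W'),\ W_\ell=W'_\ell=1]\ge1-\eps;
\]
\item[(2)] for every governed coupling of $Q_0$ and $Q_1$, $\P[\pi(W)=\pi(W')]\le\eps$.
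\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Z_3^k$ as the set of keys. A \emph{stage} is a concatenation of $k$ independent rounds with the same key. Its $k$ results form a new key. Concatenate $r$ stages, each using the key produced by the previous one, and append the letter $1$. Two distinct initial keys give two laws $Q_0^\circ$ and $Q_1^\circ$ on words of the same length $\ell$. Let $\pi$ read the key produced by the last stage, and extend it arbitrarily to all words.

Let $\Gamma^\circ$ be the adapted coupling which uses lemma~\ref{l:round} in each round as long as the keys differ, and writes identical letters once they agree. On pairs of prefixes which it never reaches, let it be the product coupling. Under $\Gamma^\circ$,
\[
\P[\pi(W)\ne\pi(W')]\le\big(1-(2/3)^k\big)^r\le\exp\big(-r(2/3)^k\big).
\]
Under a governed coupling, apply lemma~\ref{l:round} conditionally on the variables $U_i$ preceding each round. A stage begun with distinct keys produces equal keys with conditional probability at most $(5/9)^k$, so
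\[
\P[\pi(W)=\pi(W')]\le r\,(5/9)^k .
\]
Take $r=\lceil(3/2)^k\log(2/\eps)\rceil$ with $k$ large. Since $\frac32\cdot\frac59<1$, both bounds are at most $\eps/2$.

It remains to obtain full supports. Set $\lambda=\eps/(4\ell)$ and
\[
Q_b(a|w)=(1-\lambda)Q^\circ_b(a|w)+\lambda/2,\qquad \Gamma=(1-\lambda)\Gamma^\circ+\lambda/4 .
\]
Then $\Gamma$ is an adapted coupling of $Q_0$ and $Q_1$. The laws of $(W,W')$ under $\Gamma$ and $\Gamma^\circ$ are at distance at most $\ell\lambda$, which gives (1).

Consider now a governed coupling of $Q_0$ and $Q_1$. For each prefix $w$, the law of $\varphi_i(w,U_i)$ is $Q_0(\cdot|w)$, which is within $\lambda$ of $Q_0^\circ(\cdot|w)$. With an extra independent uniform variable $R_i$, one can define $\varphi_i^\circ(w,U_i,R_i)$ with law $Q_0^\circ(\cdot|w)$ and differing from $\varphi_i(w,U_i)$ with probability at most $\lambda$. Do the same for $\varphi_i'$. This gives a governed coupling of $Q_0^\circ$ and $Q_1^\circ$ which differs from $(W,W')$ with probability at most $2\ell\lambda=\eps/2$. Assertion (2) follows.
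\end{proof}

\section{The stationary counterexample}\label{s:stat}

From time to time, our process will toss a slightly biased coin $b$ and then write a word $W$ with law $Q_b$. The bias depends on the earlier words essentially through $\pi$. For two copies whose last visible disagreement is $j$ words old, the coins differ with probability of order $C/j$. A governed coupling turns most of these events into new disagreements, and $C$ is so large that disagreements never stop. An adapted coupling does so only with probability $\eps$, and $\eps C$ is so small that disagreements die out.

Throughout this section,
\[
C=2^{14},\qquad \eps=\frac1{12C},\qquad L=\ell+2,
\]
where $\ell$, $Q_0$, $Q_1$, $\pi$ and $\Gamma$ are given by proposition~\ref{p:gap} for this $\eps$.

\subsection{Construction of the kernel}

Let $x$ be a binary sequence. Call $t$ a \emph{start} if $x_{t-L:t}=0^L1$. Two starts are more than $L$ apart. The \emph{block} of a start $t$ is the interval $[t,t+L]$. We call $x_{t+1}$ its \emph{seed}, $x_{t+2}$ its \emph{switch} and $x_{t+3:t+L}\in\{0,1\}^\ell$ its \emph{word}.

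The \emph{phase} at time $n$ is $\theta_n=n-t$ if $n$ lies in the block of $t$, and $\theta_n=\infty$ if $n$ lies in no block. Let $\rho_n$ be the number of consecutive zeros ending at time $n$, truncated at $L$. The \emph{summary} of $x$ is the sequence
\[
y_n=\begin{cases}
(\theta_n,\rho_n)&\text{if }\theta_n\in\{0,1,\infty\},\\
\theta_n&\text{if }2\le\theta_n<L,\\
\big(L,\rho_n,\pi(x_{n-\ell+1:n})\big)&\text{if }\theta_n=L.
\end{cases}
\]
It takes values in a finite set $B$, and $y_n$ is a function of $x_{n-2L:n}$. Since $x_n=1$ if and only if $\rho_n=0$, the summary shows the starts, the seeds, and the letters outside the blocks.

Set $n_k=L4^k$ and $S_k=\{0,1\}^{3k}$. Fix $k_0$ so large that $\sum_{k\ge k_0}C4^{-k}\le1/4$ and that, for every $k\ge k_0$, there is a map $\chi_k:B^{n_k}\times S_k\to\{0,1\}$ satisfying
\begin{equation}\label{e:code}
\#\{\sigma\in S_k:\chi_k(u,\sigma)\ne\chi_k(u',\sigma)\}\ge\tfrac14\,\#S_k\qquad\text{whenever }u\ne u'.
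\end{equation}
Such maps exist for all large $k$ (see section~\ref{s:code}).

Let $t$ be a start and $k\ge k_0$. If the interval $[t-n_k,t]$ contains fewer than $3k$ starts, put $h_k=0$. Otherwise consider the last $3k$ of these starts. Let $\tau$ be the earliest of them, let $\sigma\in S_k$ list their seeds in chronological order, and put
\[
h_k=\chi_k(y_{\tau-n_k+1:\tau},\sigma).
\]
In both cases, $h_k$ is a function of the $2n_k+1$ terms $y_{t-2n_k+1:t+1}$. The \emph{bias} of the block is
\[
q=\frac12+\sum_{k\ge k_0}C4^{-k}h_k\in\Big[\frac12,\frac34\Big].
\]
We define the kernel by
\[
p(1|x_n^\lhd)=\begin{cases}
1/(2L)&\text{if }\theta_n\in\{L,\infty\}\text{ and }\rho_n<L,\\
1/2&\text{if }\theta_n\in\{L,\infty\}\text{ and }\rho_n=L,\\
1/2&\text{if }\theta_n=0,\\
q&\text{if }\theta_n=1,\\
Q_b(1|x_{t+3:n})&\text{if }2\le\theta_n<L,\text{ where }t=n-\theta_n,\ b=x_{t+2}.
\end{cases}
\]
Thus a seed is a fair coin, a switch equals $1$ with probability $q$, and the word following the switch $b$ has law $Q_b$. Fix $p_*>0$ smaller than all the values of $p$ and of $\Gamma$.

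\begin{lemma}\label{l:bias}
Consider two pasts in phase $1$, with biases $q$ and $q'$.
\begin{enumerate}
\item[(1)] If their summaries have the same last $a$ terms, then $|q-q'|\le3CL/a$.
\item[(2)] If $h_k\ne h'_k$ for some $k$, then $|q-q'|\ge\frac23C4^{-k}$.
\end{enumerate}
Moreover, the kernel $p$ satisfies $\gamma_n=O(1/n)$.
\end{lemma}

\begin{proof}
In (1), $h_k\ne h_k'$ requires $2L4^k\ge a$, and the sum of $C4^{-k}$ over those $k$ is at most $\frac83CL/a$. In (2), let $j\le k$ be the first index such that $h_j\ne h_j'$. Then
\[
|q-q'|\ge C4^{-j}-\sum_{i>j}C4^{-i}=\tfrac23C4^{-j}.
\]
Finally, let two pasts have the same last $n>2L$ letters. Their summaries have the same last $n-2L$ terms, and their transition probabilities can differ only in phase $1$. Hence $\delta_n\le3CL/(n-2L)$, and $\gamma_n\le\delta_n/p_*$.
\end{proof}

\begin{lemma}\label{l:start}
Under the kernel $p$, whatever the past at time $n$, the interval $(n,n+3L]$ contains a start with probability at least $1/4$.
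\end{lemma}

\begin{proof}
After at most $L$ steps, the phase is $L$ or $\infty$. A start is then obtained by writing at most $L$ zeros, until $\rho=L$, and then a one. This has probability at least $(1-\frac1{2L})^L\cdot\frac12\ge\frac14$.
\end{proof}

\subsection{Generating the process with bounded memory}\label{s:gen}

We build $X$ together with a binary \emph{shadow} process $Z$, from i.i.d.\ variables $V_n$ uniform on $[0,1]$. Phases and blocks always refer to $X$. The update rule at time $n$ is as follows.

If $2\le\theta_n<L$ and the current block, with start $t$, has switch $1$, cut $[0,1]$ into four consecutive intervals with lengths
\[
\Gamma(a,a'|Z_{t+3:n},X_{t+3:n}),\qquad (a,a')=(1,1),\ (1,0),\ (0,1),\ (0,0),
\]
in this order. Let $(Z_{n+1},X_{n+1})$ be the label $(a,a')$ of the interval containing $V_{n+1}$. In every other case, put
\[
Z_{n+1}=X_{n+1}=\un\{V_{n+1}\le p(1|X_n^\lhd)\}.
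\]

There is a stationary process $(X,Z,V)$ which obeys this rule and in which $V_{n+1}$ is independent of $\F_n^{X,Z,V}$ for every $n$ (see section~\ref{s:exist}). This defines the process $X$ of theorem~\ref{t:main}. We denote its summary by $Y$.

Conditionally on $\F_n^{X,Z,V}$, the law of $X_{n+1}$ is $p(\cdot|X_n^\lhd)$. So $p$ is a kernel of $X$, and conditions (i) and (iii) of definition~\ref{d:memory} hold. Within the word of a block, whatever the switch,
\begin{equation}\label{e:shadow}
Z_{n+1}=\un\{V_{n+1}\le Q_0(1|Z_{t+3:n})\}.
\end{equation}
Hence $Z_{t+3:n}$ is a function of $V_{t+3:n}$, and $V$ governs $X$ with memory $L$. We must show that $V$ generates $X$.

Let $(X',Z')$ consist of ones up to time $0$, and then follow the same rule with the same variables $V_n$. Its summary $Y'_n$ is a function of $V_{1:n}$.

\begin{lemma}\label{l:merge}
One has $\sum_{s=1}^N\P[Y_s\ne Y'_s]=O(\sqrt N)$.
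\end{lemma}

\begin{proof}
Set $R=L+2$ and fix $s\ge0$. With conditional probability $p_*^R$ given $\F_s^{X,Z,V}$, the variables $V_{s+1},\dots,V_{s+R}$ are all less than $p_*$. Both copies then write $R$ ones, so $Y_{s+R}=Y'_{s+R}=(\infty,0)$.

From then on, as long as the summaries agree, the two copies have the same letters outside the blocks, the same starts and the same seeds. A first disagreement of the summaries can occur only at the end of a block.

Suppose that none has occurred before the $j$-th start after time $s+R$. The two switches differ with conditional probability $|q-q'|$. For $j\ge2$, this is at most $3C/(j-1)$ by lemma~\ref{l:bias}, since the summaries agree on at least $(j-1)L$ terms. By \eqref{e:shadow}, the two shadow words are equal. If the switches agree, the two words agree. If they differ, the two words are coupled by $\Gamma$, so by proposition~\ref{p:gap} the summaries agree at the end of the block with probability at least $1-\eps$. The $j$-th block therefore creates a disagreement with conditional probability at most
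\[
\eps\min\Big(1,\frac{3C}{j-1}\Big)\le\frac1{2j}.
\]
Consequently,
\[
\P\big[Y=Y'\text{ on }[s+R,s+R+N]\ \big|\ \F_s^{X,Z,V}\big]\ge p_*^R\prod_{j=1}^N\Big(1-\frac1{2j}\Big)\ge\frac{p_*^R}{2\sqrt N}.
\]
The event $\{Y_s\ne Y'_s\}\cap\{Y=Y'\text{ on }[s+R,s+R+N]\}$ occurs for at most $R$ values of $s$ in $[1,N]$. Taking expectations gives $\sum_{s=1}^N\P[Y_s\ne Y_s']\le2Rp_*^{-R}\sqrt N$.
\end{proof}

By lemma~\ref{l:merge}, $\liminf_s\P[Y_s\ne Y'_s]=0$. By stationarity, $Y_0$ is a limit in probability of functions of $V_0^\lhd$, so $V$ generates $Y$.

The summary shows all the letters of $X$ except the switches and the words. The switch of the block starting at $t$ is $\un\{V_{t+2}\le q\}$, and $q$ is a function of $Y^\lhd_{t+1}$. Each letter of the word is a function of the switch and of the variables $V_i$ of the block up to its own time. Hence $V$ generates $X$. This proves part (1) of theorem~\ref{t:main}.

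\begin{remark}
The process $V$ is a generating parametrization of the four-state process $(X,Z)$, in whose filtration $\F^X$ is immersed. So theorem~\ref{t:main} also shows that the existence of a generating parametrization does not pass to immersed filtrations.
\end{remark}

\subsection{Persistence of disagreements}

We now forget $Z$ and $V$. A \emph{governed pair} consists of two processes $X$ and $X'$, both with the law just constructed, and of a process $U$ such that, for every $n$, the variable $U_{n}$ is independent of $\G_{n-1}=\F_{n-1}^{X,X',U}$ and
\[
X_n=f_n(X^\lhd_{n-1},U_n),\qquad X'_n=f'_n(X'^\lhd_{n-1},U_n).
\]
The functions $f_n$ and $f_n'$ may differ. The conditional law of $X_n$ given $\G_{n-1}$ depends only on $X^\lhd_{n-1}$, so it is $p(\cdot|X^\lhd_{n-1})$, and likewise for $X'$. Let $Y$ and $Y'$ be the two summaries.

\begin{proposition}\label{p:persist}
There is a constant $K_1$ such that, for every governed pair and all $s\in\Z$ and $N\ge1$,
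\[
\P\big[Y_s\ne Y'_s,\ Y=Y'\text{ on }(s,s+N]\big]\le K_1N^{-2}.
\]
\end{proposition}

We shall use the following bound twice (see section~\ref{s:ld}). If $I_1,\dots,I_n$ take values in $\{0,1\}$ and $\P[I_i=1|I_{1:i-1}]\ge1/4$ for every $i$, then
\begin{equation}\label{e:ld}
\P[I_1+\dots+I_n<n/8]\le e^{-n/32}.
\end{equation}

\begin{proof}[Proof of proposition~\ref{p:persist}]
Shifting a governed pair gives a governed pair, so we take $s=0$. Let $t_1<t_2<\cdots$ be the positive starts of $X$. They are stopping times of $\G$, and they are finite by lemma~\ref{l:start}.

\medskip\noindent\emph{Step 1: the cost of unequal biases.}
Let $E_0$ be the sure event and
\[
E_j=\{Y=Y'\text{ on }[1,t_j+L]\}.
\]
If $Y=Y'$ on $[1,t_j+1]$, then $t_j$ is also a start of $X'$, and we let $\Delta_j$ be the absolute difference of the two biases. Otherwise we put $\Delta_j=0$.

In the first case, given $\G_{t_j+1}$, the two switches differ with probability at least $\Delta_j$. When they differ, conditionally on $\G_{t_j+2}$, the two words form a governed coupling of $Q_0$ and $Q_1$, in some order. By proposition~\ref{p:gap}, the summaries then differ at time $t_j+L$ with probability at least $1-\eps\ge1/2$. Thus
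\[
\P[E_j|\G_{t_j+1}]\le\un_{E_{j-1}}(1-\Delta_j/2)\le\un_{E_{j-1}}e^{-\Delta_j/2}.
\]
By induction on $j$,
\begin{equation}\label{e:super}
\E\Big[\un_{E_j}\exp\Big(\frac12\sum_{i\le j}\Delta_i\Big)\Big]\le1 .
\end{equation}

\medskip\noindent\emph{Step 2: a likely event at each scale.}
Set $J_k=4^{k-3}$, and take $k\ge k_0$ so large that $J_{k-1}\ge3k$. The interval $[1,n_k)$ contains $16J_k$ disjoint intervals of length $3L$. By lemma~\ref{l:start} and \eqref{e:ld},
\[
\P[t_{J_k}\ge n_k]\le e^{-J_k/2}.
\]

For $J_{k-1}<j\le J_k$, let $\tau_j=t_{j-3k+1}$, and let $\sigma_j\in S_k$ list the seeds of $X$ at the starts $t_{j-3k+1},\dots,t_j$. Let $u_j$ and $u_j'$ be the restrictions of $Y$ and $Y'$ to $(\tau_j-n_k,\tau_j]$. Put
\[
I_j=\un\{u_j=u_j'\ \text{ or }\ \chi_k(u_j,\sigma_j)\ne\chi_k(u'_j,\sigma_j)\}.
\]
The words $u_j$ and $u_j'$ are $\G_{\tau_j}$-measurable, and $\sigma_j$ is uniform conditionally on $\G_{\tau_j}$. So \eqref{e:code} gives $\P[I_j=1|\G_{\tau_j}]\ge1/4$.

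Moreover, $I_j$ is measurable for $\G_{t_{j+1}}$, and $t_{j+1}=\tau_{j+3k}$. Hence \eqref{e:ld} applies along each residue class of $j$ modulo $3k$. There are $3J_{k-1}$ indices in all, so each class contains at least $2J_{k-1}/(3k)$ of them. The event
\[
H_k=\Big\{t_{J_k}<n_k,\ \sum_{J_{k-1}<j\le J_k}I_j\ge\tfrac38J_{k-1}\Big\}
\]
therefore satisfies
\begin{equation}\label{e:Hk}
\P[H_k^c]\le e^{-J_k/2}+3k\exp\Big(-\frac{J_{k-1}}{48k}\Big).
\end{equation}

\medskip\noindent\emph{Step 3: the contribution of one scale.}
Suppose that $Y_0\ne Y'_0$ and that $H_k$ and $E_{J_k}$ occur. Let $J_{k-1}<j\le J_k$. Since $1\le\tau_j\le t_j<n_k$, the interval $(\tau_j-n_k,\tau_j]$ contains $0$, so $u_j\ne u_j'$. We also have $\tau_j\ge t_j-n_k$, and the two copies have the same starts and seeds in $[1,t_j+1]$. Their values of $h_k$ at the start $t_j$ are thus $\chi_k(u_j,\sigma_j)$ and $\chi_k(u_j',\sigma_j)$.

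By lemma~\ref{l:bias}, $I_j=1$ implies $\Delta_j\ge\frac23C4^{-k}$. Hence
\begin{equation}\label{e:scale}
\sum_{J_{k-1}<j\le J_k}\Delta_j\ge\frac23C4^{-k}\cdot\frac38\,4^{k-4}=\frac C{1024}=16 .
\end{equation}

\medskip\noindent\emph{Step 4: summing over the scales.}
We may assume that $N$ is large. Let $d$ be the largest integer such that $2n_{2d}\le N$, so that $N<32L\cdot16^d$.

Suppose that $Y_0\ne Y_0'$, that $Y=Y'$ on $[1,N]$, and that $H_k$ occurs for all $d<k\le2d$. Then $t_{J_{2d}}+L\le N$, so $E_{J_{2d}}$ occurs, and \eqref{e:scale} gives $\sum_{j\le J_{2d}}\Delta_j\ge16d$. By \eqref{e:super}, this has probability at most $e^{-8d}$.

By \eqref{e:Hk}, $\sum_{k>d}\P[H_k^c]\le e^{-8d}$ as soon as $d$ exceeds a constant which does not depend on the pair. The probability to be bounded is therefore at most
\[
2e^{-8d}\le2\cdot16^{-2d}\le2\,(32L/N)^2. \qedhere
\]
\end{proof}

\subsection{End of the proof of theorem \ref{t:main}}

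Let $U$ govern $X$, with update functions $f_n$. Fix $n$ and $N$. We may assume that $N>4L$, since smaller values are covered by increasing $K$. Let $T\le n-N$.

Take an independent copy $(\widetilde X,\widetilde U)$ of $(X,U)$, and define
\[
X'_i=\widetilde X_i\quad\text{for }i\le T,\qquad X'_i=f_i(X'^\lhd_{i-1},U_i)\quad\text{for }i>T.
\]
The pasts $X_T^\lhd$ and $X_T'^\lhd$ are i.i.d.\ and independent of $\mathcal U_T=\sigma(U_i\,;\,i>T)$. So $X'$ has the law of $X$, and $X$ and $X'$ are conditionally i.i.d.\ given $\mathcal U_T$. Furthermore, $X$ and $X'$ form a governed pair for the process $(U,\widetilde U)$.

The law of $Y_T^\lhd$ is diffuse. Indeed, a given string of $3L+1$ consecutive summaries has conditional probability at most $3/4$ given the past: either it has no start among its first $3L$ terms, and lemma~\ref{l:start} applies, or it prescribes the value of a seed. Hence $Y_T^\lhd\ne Y_T'^\lhd$ almost surely, and there is a last time $s\le n$ such that $Y_s\ne Y_s'$.

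If $X=X'$ on $(n-N,n]$, then $Y=Y'$ on $(n-N+2L,n]$, so $n-s\ge N-2L$. Proposition~\ref{p:persist} yields
\[
\E\sum_{w\in\{0,1\}^N}\P[X_{n-N+1:n}=w|\,\mathcal U_T]^2=\P\big[X=X'\text{ on }(n-N,n]\big]\le\sum_{a\ge N-2L}\frac{K_1}{a^2}\le\frac{K^2}N,
\]
for a constant $K$ which does not depend on $U$, $n$, $N$ or $T$. Let $T\to-\infty$. By martingale convergence, the same bound holds with $\F^U_\infty$ in place of $\mathcal U_T$. For every $\F^U_\infty$-measurable word $G$, we get
\[
\P[X_{n-N+1:n}=G]\le\E\Big[\Big(\sum_w\P[X_{n-N+1:n}=w|\F_\infty^U]^2\Big)^{1/2}\Big]\le\frac K{\sqrt N}.
\]
If $U$ generated $X$, the choice $G=X_{n-N+1:n}$ would contradict this for $N>K^2$. Theorem~\ref{t:main} is proved. \qed

\section{Governing with finite memory}\label{s:memory}

\subsection{From standardness to finite memory}

We prove part (1) of theorem~\ref{t:memory}. Sufficiency was noted after definition~\ref{d:memory}. For necessity, assume that $\F^X$ is immersed in $\F^V$, with $V$ i.i.d. We cut time into intervals and let the update remember the noise of the current interval only.

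Fix $s<t$. For $s<n\le t$, let $P_n(\cdot|x,v)$ be the conditional law of $X_n$ given $X^\lhd_{n-1}=x$ and $V_{s+1:n}=v$. The \emph{scheme on $(s,t]$} is the following procedure, run on a new probability space. Start from a past with the law of $X_s^\lhd$. Independently of it, take i.i.d.\ variables $U_n=(V_n,R_n)$, where $V_n$ has its original law and $R_n$ is uniform and independent of $V_n$. Use $R_n$ to draw $X_n$ from $P_n(\cdot|X^\lhd_{n-1},V_{s+1:n})$.

In the original space, $V_n$ is independent of $(X^\lhd_{n-1},V_{s+1:n-1})$. By induction, the scheme therefore reproduces the original law of $(X_t^\lhd,V_{s+1:t})$. By immersion, averaging $P_n$ over $V_n$ gives the conditional law of $X_n$ given $X_{n-1}^\lhd$ alone. So the three conditions of definition~\ref{d:memory} hold on $(s,t]$, with $m_n=n-s-1$.

For $n>0$, use the scheme on $(n-1,n]$. We choose inductively $0=t_0>t_1>\cdots$, and use the scheme on each $(t_{i+1},t_i]$.

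Suppose that $t_0,\dots,t_i$ have been chosen. The word $X_{t_i+1:i}$ is then a fixed function of the independent variables $X^\lhd_{t_i}$ and $U_{t_i+1:i}$, whose laws are known. So there is an integer $a_i$ such that this word coincides, with probability at least $1-2^{-i}$, with a function of $X_{t_i-a_i:t_i}$ and $U_{t_i+1:i}$. In the original space, $V$ generates $X$. So there is $t_{i+1}<t_i$ such that $X_{t_i-a_i:t_i}$ coincides, with probability at least $1-2^{-i}$, with a function of $V_{t_{i+1}+1:t_i}$. This property holds under the scheme on $(t_{i+1},t_i]$ as well.

Each scheme preserves the law of $X$. Kolmogorov's extension theorem thus gives a process $(X,U)$ which follows all the schemes, and in which $U$ governs $X$ with a finite memory at each time. For each $i$, the word $X_{t_i+1:i}$ coincides with a function of $U$ with probability at least $1-2^{1-i}$. Hence every $X_n$ is $\F^U_\infty$-measurable. Since $(U_k)_{k>n}$ is independent of $\F_n^{X,U}$, it is $\F_n^U$-measurable, and $U$ generates $X$. \qed

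\subsection{An example for each prescribed memory}

We prove part (2) of theorem~\ref{t:memory}. Fix $m$, and set $k_j=\lceil\log_{3/2}(j+1)\rceil$ for $j\ge1$. Since $9/5>3/2$,
\begin{equation}\label{e:series}
\sum_j(2/3)^{k_j}=\infty,\qquad\sum_j(5/9)^{k_j}<\infty .
\end{equation}

\emph{The process.} Put $X_n=0$ for $n>0$. The nonpositive times are filled by stages numbered $1,2,\dots$ from right to left. Stage $j$ consists of $k_j$ rounds with the same key $\kappa_{j+1}\in\Z_3^{k_{j+1}}$, and its results form the key $\kappa_j\in\Z_3^{k_j}$. Results are uniform whatever the key, so this defines a process in which every $\kappa_j$ is uniform.

We make one change to the rounds. Before each slot and each final letter, we insert a run of zeros, and we call \emph{cell} the union of the run and of the slot or letter following it. The run is taken so long that $[n-m_n,n]$ lies in the cell for every time $n$ of the slot or letter. This is possible because the cells are laid out from right to left.

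\medskip
\emph{Its filtration is standard.} By \eqref{e:series}, the stages can be split into consecutive finite groups, numbered $i=1,2,\dots$ from right to left, such that $\prod(1-(2/3)^{k_j})\le2^{-i}$, the product being over group $i$.

Let $V$ be i.i.d., each $V_n$ being a pair of independent uniform variables. During group $i$, use the first components to run a shadow copy of the process, started from a fixed key. Use the second components to draw the letters of $X$ given those of the shadow, according to the adapted coupling of lemma~\ref{l:round} while the keys differ, and identically once they agree. These prescriptions preserve the law of $X$, so they define a process $(X,V)$ by Kolmogorov's extension theorem. It satisfies (i) and (iii) of definition~\ref{d:memory}.

The key produced by $X$ at the end of group $i$ equals that of the shadow, which is a function of $V$, with probability at least $1-2^{-i}$. Each later letter $X_n$ is a function of that key and of $V^\lhd_n$. Letting $i\to\infty$ shows that $V$ generates $X$, so $\F^X$ is immersed in $\F^V$.

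\medskip
\emph{Memory $m$ is not enough.} Let $U$ govern $X$ with a memory $m'$ as in the statement. Choose $J$ such that $m'_n\le m_n$ during all stages $j\ge J$ and such that $\sum_{j\ge J}(5/9)^{k_j}\le1/4$. Let $I>J$, and let $T$ be the last time before stage $I$.

From time $T+1$ to the end of stage $J$, the process $X$ is a function of $X_T^\lhd$ and $(U_n)_{n>T}$: the inserted zeros are deterministic, and every other letter reads only the variables $U_n$ of its own cell. Define $X'$ by the same function and the same $(U_n)_{n>T}$, from a copy of $X_T^\lhd$ independent of $(X,U)$.

Consider a round in which $X$ and $X'$ have distinct keys, and condition on all that precedes it. The variables $\xi$ and $\xi'$ are uniform, and they are functions of the $U_n$ of two different cells. The final letters are functions of $(\xi,\Theta)$ and $(\xi',\Theta)$, where $\Theta$ collects the $U_n$ of the last cell. By lemma~\ref{l:five}, the results agree with probability at most $5/9$. The keys $\kappa_{I+1}$ and $\kappa'_{I+1}$ are independent and uniform, so
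\[
\P[\kappa_J=\kappa'_J]\le3^{-k_{I+1}}+\sum_{j=J}^I(5/9)^{k_j}\le\frac13+\frac14 .
\]
On the other hand, $\kappa_J$ and $\kappa_J'$ are conditionally i.i.d.\ given $(U_n)_{n>T}$. If $U$ generated $X$, martingale convergence would force $\P[\kappa_J=\kappa_J']\to1$ as $I\to\infty$. This contradiction completes the proof of theorem~\ref{t:memory}. \qed

\section{Proofs of auxiliary facts}\label{s:aux}

\subsection{Proof of inequality \eqref{e:ld}}\label{s:ld}

Hoeffding's inequality \cite{H} states that a binomial variable with parameters $n$ and $a$ is at most $(a-u)n$ with probability at most $e^{-2u^2n}$, for every $u>0$. The sum $I_1+\dots+I_n$ stochastically dominates a binomial variable with parameters $n$ and $1/4$. Taking $u=1/8$ gives \eqref{e:ld}.

\subsection{Existence of the maps $\chi_k$}\label{s:code}

We use Gilbert's argument \cite{G}. Let $D=\#S_k=8^k$. By Hoeffding's inequality, a Hamming ball of radius $D/4$ in $\{0,1\}^{S_k}$ has at most $2^De^{-D/8}$ points. A maximal family of points with mutual distances greater than $D/4$ therefore has at least $e^{D/8}$ elements. For large $k$, this exceeds $(\#B)^{L4^k}$. Any injection $u\mapsto\chi_k(u,\cdot)$ from $B^{n_k}$ into such a family satisfies \eqref{e:code}.

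\subsection{Existence of the stationary process $(X,Z,V)$}\label{s:exist}

Given the past of $(Z,X)$, the rule of section~\ref{s:gen} assigns to each pair of letters a subinterval of $[0,1]$, possibly empty. By lemma~\ref{l:bias}, the lengths of these intervals are continuous functions of the past. They define a Feller Markov chain on the compact space of pasts. This chain has an invariant probability, which yields a stationary process $(Z,X)$ with these transition probabilities.

Let $(R_n)_{n\in\Z}$ be i.i.d., uniform on $[0,1]$ and independent of $(Z,X)$. Define $V_{n+1}$ as the point with relative position $R_{n+1}$ in the interval assigned to $(Z_{n+1},X_{n+1})$. Conditionally on $\F_n^{X,Z,R}$, each interval is selected with probability equal to its length, so $V_{n+1}$ is uniform on $[0,1]$. The process $(X,Z,V)$ is stationary and has the required properties.

\begin{thebibliography}{99}

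\bibitem{AS} O. Angel and Y. Spinka. Pairwise optimal coupling of multiple random variables. arXiv:1903.00632.

\bibitem{BGHKRS} M. Bavarian, B. Ghazi, E. Haramaty, P. Kamath, R. Rivest and M. Sudan. Optimality of correlated sampling strategies. \emph{Theory of Computing} 16 (2020).

\bibitem{B} H. Berbee. Chains with infinite connections: uniqueness and Markov representation. \emph{Probab. Theory Related Fields} 76 (1987), 243--253.

\bibitem{BK} M. Bramson and S. Kalikow. Nonuniqueness in $g$-functions. \emph{Israel J. Math.} 84 (1993), 153--160.

\bibitem{BMMS} X. Bressaud, A. Maass, S. Mart\'inez and J. San Mart\'in. Stationary processes whose filtrations are standard. \emph{Ann. Probab.} 34 (2006), 1589--1600.

\bibitem{C} G. Ceillier. Sufficient conditions of standardness for filtrations of stationary processes taking values in a finite space. \emph{Ann. Probab.} 40 (2012), 1980--2007. arXiv:1101.1931.

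\bibitem{CL} G. Ceillier and C. Leuridan. Sufficient conditions for the filtration of a stationary processes to be standard. arXiv:1110.5465.

\bibitem{CFF} F. Comets, R. Fern\'andez and P. A. Ferrari. Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12 (2002), 921--943.

\bibitem{DFST} L. Dubins, J. Feldman, M. Smorodinsky and B. Tsirelson. Decreasing sequences of $\sigma$-fields and a measure change for Brownian motion. \emph{Ann. Probab.} 24 (1996), 882--904.

\bibitem{ES} M. \'Emery and W. Schachermayer. On Vershik's standardness criterion and Tsirelson's notion of cosiness. \emph{S\'eminaire de Probabilit\'es XXXV}, Springer (2001), 265--305.

\bibitem{G} E. N. Gilbert. A comparison of signalling alphabets. \emph{Bell System Tech. J.} 31 (1952), 504--522.

\bibitem{H} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

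\bibitem{JLR} \'E. Janvresse, S. Laurent and T. de la Rue. Standardness of monotonic Markov filtrations. arXiv:1501.02166.

\bibitem{JO} A. Johansson and A. \"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10 (2003), 587--601.

\bibitem{L} S. Laurent. On standardness and I-cosiness. \emph{S\'eminaire de Probabilit\'es XLIII}, Springer (2011), 127--186.

\bibitem{PW} J. Propp and D. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9 (1996), 223--252.

\bibitem{R} M. Rosenblatt. Stationary processes as shifts of functions of independent random variables. \emph{J. Math. Mech.} 8 (1959), 665--681.

\bibitem{Sch} W. Schachermayer. On certain probabilities equivalent to Wiener measure, d'apr\`es Dubins, Feldman, Smorodinsky and Tsirelson. \emph{S\'eminaire de Probabilit\'es XXXIII}, Springer (1999), 221--239. Addendum, December 2001.

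\bibitem{Sm} M. Smorodinsky. Processes with no standard extension. \emph{Israel J. Math.} 107 (1998), 327--331.

\bibitem{V} A. M. Vershik. Theory of decreasing sequences of measurable partitions. \emph{St. Petersburg Math. J.} 6 (1995), 705--761.

\end{thebibliography}

\end{document}
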